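\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\Lag}{{\cal L}}
\newcommand{\U}{{\cal U}}
\newcommand{\ev}{{\bf e}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\begin{center}
{\Large\bf SYMMETRIES FOR A VANISHING $S$ PARAMETER\\[2mm]
WITHOUT DECOUPLING OF THE VECTOR MESONS}\\[8mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\begin{center}{\Large\bf ABSTRACT}\end{center}
\noindent
We study enlarged symmetries which remove the tree-level contribution of
spin-one resonances to the $S$ parameter. The known symmetry of this kind,
that of the degenerate BESS model, also removes the couplings of the
resonances to the Goldstone bosons. We show that the two effects can be
separated by embedding the chiral group in an orthogonal symmetry through a
higher representation. In a first realization all electroweak self-energies
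equal those of degenerate BESS, but the resonances couple strongly to
longitudinal $W$'s. A second realization is an $SO(14)\otimes SO(14)$ gauge
theory on a flat interval, containing the $SO(5)/SO(4)$ composite Higgs. Here
$S$ vanishes for every gauge coupling, length and Higgs vacuum angle, while
all the Weinberg sum rules hold and the resonances cancel the growth of the
Goldstone amplitudes. A variant has $S<0$ for every warp factor, with no
ghosts or tachyons. The price is a set of additional pseudo-Goldstone bosons.
\end{quotation}

\section{Introduction}

This note concerns effective theories in which Goldstone bosons interact with
vector and axial-vector resonances, described as gauge fields of a hidden
local symmetry \cite{hls}. We have in mind a strong electroweak sector with
the breaking pattern $G=SO(d+1)\to H=SO(d)$. The case $d=3$ is the chiral
breaking $SU(2)_L\otimes SU(2)_R\to SU(2)_V$, and $d=4$ is the minimal
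composite Higgs \cite{acp}. Resonances of mass $M$ normally give a positive
contribution of order $M_W^2/M^2$ to $\hat S=g^2S/16\pi$, where $S$ is the
parameter of Peskin and Takeuchi \cite{pt}.

Casalbuoni et al.\ \cite{dbess} found that an $[SU(2)\otimes SU(2)]^3$
symmetry removes this contribution. In the resulting model, later called
degenerate BESS, the deviations in the $\epsilon$ parameters \cite{ab} are
suppressed both by $M_Z^2/M^2$ and by $(g/g'')^2$, $g''$ being the hidden
gauge coupling. The symmetry has been extended to larger flavour groups
\cite{ars}, to theories with a Higgs boson \cite{cvm} and to linear mooses of
any length \cite{cdd}. It works by disconnecting the resonances from the
Goldstone bosons. The resonances then play no role in unitarizing $W_LW_L$
scattering, and they cannot saturate the first Weinberg sum rule \cite{wsr}.
For linear mooses it was proved in ref.~\cite{cdd} that there is no other way
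to obtain $S=0$.

Five-dimensional gauge theories do have these two properties
\cite{unit,bpr}. However, for bulk group $SU(2)_L\otimes SU(2)_R$ it has been
proved that $S>0$ for any metric, whether the breaking is due to boundary
conditions or to a bulk scalar \cite{bpr,acgr}. This was argued in
ref.~\cite{acgr} to be a general feature of calculable models (see also
\cite{round}). A vanishing or negative $S$ can be reached by delocalizing the
fermions \cite{deloc}, by a bulk kinetic mixing \cite{hs}, or by terms
non-local in theory space \cite{drv}. In each of these cases the zero
requires the adjustment of a continuous parameter.

We shall show that $S$ can vanish with neither decoupling nor adjustment. We
enlarge $G$ to a symmetry $O(N)$, in which $G$ acts through a higher
representation. The contribution of a resonance multiplet to $S$ is then
weighted by a rational number, which can be zero or negative. The zeros give
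our first realization, a family of models of which degenerate BESS is the
simplest member. The negative values give our second realization and main
result: a five-dimensional theory in which the whole tower of resonances
gives $S=0$, unitarizes the Goldstone amplitudes and satisfies the Weinberg
sum rules. As in ref.~\cite{dbess}, we work at tree level with two-derivative
lagrangians, and the fermions couple only to the ordinary electroweak gauge
fields.

The tools we use, hidden local symmetry and the boundary effective action of
ref.~\cite{bpr}, are standard. Higher representations are also known to
change the sign of loop contributions to $S$ \cite{dr}, and to give $\rho=1$
through a Diophantine condition \cite{septet}. We are not aware of their
earlier use for the tree-level $S$.

\section{Enlarged Vector-Axial Symmetries}

Let $\ev_0,\ev_1,\dots,\ev_d$ be an orthonormal basis of the defining
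representation of $G$, with $H$ the stabilizer of $\ev_0$. The vector
generators $V_{ij}$ and the axial generators $A_i$ rotate the planes $(ij)$
and $(0i)$, and in this representation have two non-zero entries $\pm1$. For
real matrices we put $\langle\A,\B\rangle=\tr\A^T\B$ and
$|\A|^2=\langle\A,\A\rangle$. A subscript 0 means that the trace is taken in
the defining representation, so that $|V_{ij}|_0^2=|A_i|_0^2=2$.

We let $G$ act on ${\mathbb R}^N$, and assume that the derivative
interactions of the strong sector have a symmetry $O(N)$, spontaneously
broken to $O(k)\otimes O(N-k)$. The order parameter is a projector $P$ of
rank $k$. Its vacuum value $\hat P$ projects on an $H$-invariant subspace
$E$, with orthogonal complement $\bar E$. An element of $so(N)$ splits into
two diagonal blocks, acting on $E$ and $\bar E$, and an off-diagonal part:
\begin{equation}
\A=\phi(\A)+\bar\phi(\A)+\A_\perp .
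\end{equation}
The quadratic effective lagrangian for a transverse external field $\A_\mu$
therefore contains three functions of $Q^2=-q^2$,
\begin{equation}
\Lag^{(2)}=\tfrac12\left[\Sigma\,|\phi(\A)|^2+\bar\Sigma\,|\bar\phi(\A)|^2
+\Sigma_\perp|\A_\perp|^2\right]. \label{L2}
\end{equation}
Lorentz indices are understood. In this convention a gauge kinetic term with
coupling $g$ contributes $Q^2/g^2$.

For ${\mathbb R}^N$ we take the symmetric traceless tensors of rank $p$, or
direct sums of such spaces. Under $H$ the rank $p$ tensors split into levels
$l=0,\dots,p$, each occurring once. Level $l$ consists of the symmetric
traceless tensors of $SO(d)$ of rank $l$, and we call its dimension $N_l$.
The $V_{ij}$ preserve $l$ and the $A_i$ change it by one unit. We choose for
$E$ a sum of levels. If $\A=\A_V+\A_A$ lies in the algebra of $G$, invariance
under $O(d)$ gives
\begin{equation}
|\phi(\A)|^2=\kappa_V|\A_V|_0^2+\kappa_A|\A_A|_0^2 ,\qquad
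\delta\equiv\kappa_V-\kappa_A . \label{kappa}
\end{equation}
We define $\bar\kappa_V$, $\bar\kappa_A$ and $\bar\delta$ in the same way
from $\bar\phi$. The full norm $|\A|^2$ is proportional to $|\A|_0^2$, and
$\A_V$ has no off-diagonal part. Hence
$|\A_\perp|^2=(\delta+\bar\delta)|\A_A|_0^2$, and eq.~(\ref{L2}) becomes
\begin{equation}
\Lag^{(2)}=\tfrac12\left[\Pi\,|\A|_0^2+\Delta\,|\A_A|_0^2\right],
\label{L2G}
\end{equation}
\begin{equation}
\Pi=\kappa_V\Sigma+\bar\kappa_V\bar\Sigma,\qquad
\Delta=\delta\,(\Sigma_\perp-\Sigma)+\bar\delta\,(\Sigma_\perp-\bar\Sigma).
\label{master}
\end{equation}
The function $\Delta$ is the difference between the axial and vector
correlators, and its slope at $Q^2=0$ determines $S$.

To compute the weights, let $P_l$ project on level $l$ and put
$b_l=\sum_i|P_lA_iP_{l-1}|^2$, with $b_0=0$. The operator $-\sum_iA_i^2$ is
the difference of the Casimir operators of $G$ and $H$. Its trace over level
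$l$ gives
\begin{equation}
b_l+b_{l+1}=N_l\,[\,p(p+d-1)-l(l+d-2)\,]. \label{rec}
\end{equation}
Summing eq.~(\ref{kappa}) over the generators we find
\begin{equation}
\kappa_V=\frac{1}{d(d-1)}\sum_{l\in E}N_l\,l(l+d-2),\qquad
\kappa_A=\frac1d\sum_{l-1,\,l\,\in E}b_l .
\end{equation}
The barred weights are given by the same formulas with $\bar E$ in place of
$E$. All weights are additive under direct sums.

We need three cases. The first is $p=1$ with $E$ the level 1, which
describes ordinary vector mesons:
\begin{equation}
{\rm(I)}\qquad\kappa_V=1,\quad\kappa_A=0,\quad\delta=1,\quad\bar\delta=0 .
\end{equation}
The second is $p=2$ with $E$ the sum of the levels 0 and 1, so that
$N=d(d+3)/2$ and $k=d+1$. Here $b_1=2(d+1)$ and $N_2=(d-1)(d+2)/2$, and
\begin{equation}
{\rm(II)}\qquad\kappa_V=1,\quad\kappa_A=\frac{2(d+1)}{d},\quad
\delta=-\frac{d+2}{d},\quad\bar\delta=\bar\kappa_V=d+2 . \label{II}
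\end{equation}
Notice that $\delta$ is negative. The third case is $d=3$ with $E$ the sum
of the levels $l-1$ and $l$. Now $N_l=2l+1$, eq.~(\ref{rec}) is solved by
$b_l=l\,[(p+1)^2-l^2]$, and
\begin{equation}
{\rm(III)}\qquad\kappa_V=\frac l3(2l^2+1),\quad
\delta=\frac l3\left[\,3l^2+1-(p+1)^2\right]. \label{III}
\end{equation}

These vacua can be selected without any tuning. The $O(N)$ symmetry is
broken softly to $G$ by a potential $\U(P)$. For a direct sum we also require
$\U$ to be invariant under a change of sign of each summand. Since no level
occurs twice in a summand, the space $E\otimes\bar E$ of fluctuations of $P$
contains no singlet of the unbroken symmetry. The gradient of every such
potential therefore vanishes at $\hat P$ \cite{michel}. The mass matrix is
positive in the directions normal to the $G$-orbit of $\hat P$ for an open
set of potentials. This set is not empty, since near the orbit we may take
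the squared distance from it. Of the $k(N-k)$ scalars, only the $d$ Goldstone
bosons of $G/H$ then remain massless.

In case II a quadratic potential is enough. Let $\chi_\alpha$
$(\alpha=0,\dots,d)$ be an orthonormal basis of the range of $P$, regarded as
symmetric traceless matrices. The matrix $\varrho=\sum_\alpha\chi_\alpha^2$
is linear in $P$ and has constant trace. We take
\begin{equation}
\U=-\mu^4\,\tr\varrho^2 . \label{pot}
\end{equation}
In the vacuum $\chi_0={\rm diag}(d,-1,\dots,-1)/\sqrt{d(d+1)}$ and
$\chi_i=(\ev_0\ev_i^T+\ev_i\ev_0^T)/\sqrt2$. Thus $\varrho$ is a multiple of
the identity plus $\beta\,\ev_0\ev_0^T$, with $\beta=(d-1)(d+2)/2d$. A
fluctuation replaces $\chi_\alpha$ by $\chi_\alpha+\sigma_\alpha$, with
$\sigma_\alpha\ev_0=0$, followed by orthonormalization. To second order
$\ev_0^T\varrho\,\ev_0$ decreases by
$\frac{d}{d+1}|\sigma_0|^2+\frac12\sum_i|\sigma_i|^2$. The first-order
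variation of $\varrho$ is $\sum_\alpha\{\chi_\alpha,\sigma_\alpha\}$, of
squared norm $\frac{4}{d(d+1)}|\sigma_0|^2+|w|^2$, where
$w=\sum_i\sigma_i\ev_i$. Hence
\begin{equation}
\U^{(2)}=\mu^4\Big[\frac{2\beta d^2-4}{d(d+1)}\,|\sigma_0|^2
+\beta\sum_i|\sigma_i|^2-|w|^2\Big].
\end{equation}
The first coefficient is positive. The adjoint of the map $(\sigma_i)\to w$
sends $w$ to the symmetric traceless parts of $w\ev_i^T$, whose squared norms
add up to $[(d+1)/2-1/d\,]|w|^2=\beta|w|^2$. It follows that
$|w|^2\le\beta\sum_i|\sigma_i|^2$, with equality on a space of dimension
exactly $d$. The only massless modes are the Goldstone bosons.

Our first realization has a single multiplet of resonances, the gauge fields
$\rho_\mu$ of a hidden $O(k)$. We write $P=\Phi\Phi^T$, where $\Phi$ is an
$N\times k$ matrix with $\Phi^T\Phi=1$, and
$D_\mu\Phi=\partial_\mu\Phi+\A_\mu\Phi-\Phi\rho_\mu$. The invariants of
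$O(N)\otimes O(k)_{\rm local}$ with two derivatives give
\begin{equation}
\Lag=f^2|(1-P)D_\mu\Phi|^2+\frac{af^2}{2}|\Phi^TD_\mu\Phi|^2
-\frac{1}{4g_*^2}|F_{\mu\nu}(\rho)|^2-\U(P). \label{L4}
\end{equation}
In the vacuum the first two terms are
$\frac12f^2(|\A_\perp|^2+a|\phi(\A)-\rho|^2)$. All the resonances have
$M^2=ag_*^2f^2$, and eliminating them gives
\begin{equation}
\Sigma=\frac{Q^2}{g_*^2}\,\frac{M^2}{M^2+Q^2},\qquad\bar\Sigma=0,\qquad
\Sigma_\perp=f^2 . \label{sig4}
\end{equation}
By eq.~(\ref{master}), the resonances disappear from $\Delta$ if and only if
$\delta=0$. This condition does not involve $f$, $a$, $g_*$ or the
parameters of $\U$. In case III it is the Pell equation
\begin{equation}
(p+1)^2-3l^2=1,\qquad (p,l)=(1,1),\ (6,4),\ (25,15),\ \dots \label{pell}
\end{equation}
The first solution has $N=k=4$. Then $\Phi$ is equivalent to the two $SU(2)$
fields $L,R$ of ref.~\cite{dbess}, with $g_*^2=g''^2/2$. It contains no
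physical Goldstone bosons, and on adding a separate chiral field to supply
them we recover degenerate BESS. In the infinitely many other solutions the
Goldstone bosons are part of $\Phi$.

For any $d$, another solution of $\delta=0$ is the sum of $d+2$ copies of I
and $d$ copies of II. For $d=4$ half as many are enough:
\begin{equation}
3\times{\rm I}+2\times{\rm II}:\qquad N=43,\quad k=22,\quad\kappa_V=5,\quad
\delta=0,\quad\bar\delta=12 . \label{sum}
\end{equation}

The second realization has a full tower of resonances. We consider a gauge
theory on a flat interval $0\le y\le\ell$, with group $SO(N)\otimes SO(N)$
and a bulk symmetry exchanging the two factors:
\begin{equation}
\Lag_5=-\frac{1}{4g_5^2}\left[|F_{MN}(\B^{(1)})|^2
+|F_{MN}(\B^{(2)})|^2\right],\qquad g_*^2\equiv g_5^2/\ell . \label{L5}
\end{equation}
At $y=0$ the first factor is reduced to the global symmetry and the second is
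unbroken:
\begin{equation}
\B^{(1)}_\mu=\A_\mu,\qquad F_{y\mu}(\B^{(2)})=0 . \label{bc0}
\end{equation}
At $y=\ell$ the group is broken to $SO(k)\otimes SO(N-k)$, embedded as
\begin{equation}
(\B^{(1)}_\mu,\B^{(2)}_\mu)=\big(Z_\mu+\bar Z_\mu,\ r(Z_\mu)\big),\qquad
Z_\mu\in so(k),\quad\bar Z_\mu\in so(N-k). \label{bcl}
\end{equation}
Here $r(Z)$ is block diagonal, with $n$ copies of $Z$ followed by zeros. This
requires $nk\le N$ and gives $|r(Z)|^2=n|Z|^2$. Stationarity of the action
requires $F_{y\mu}$ at $y=\ell$ to be orthogonal to all pairs of the form
(\ref{bcl}).

The kinetic and mass terms of the vector modes are sums of squares, so there
are no ghosts or tachyons. A massless vector would be constant in $y$, and
for $\A=0$ the boundary conditions exclude it. The physical scalars are the
constant values of $\B_y$ orthogonal to the algebras unbroken at the two
ends. They form the off-diagonal block of $\B_y^{(1)}$, and parametrize $P$
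through the Wilson line. We add the potential (\ref{pot}) as before, and
comment on its local origin in section 3.

Transverse fields obey $(\partial_y^2-Q^2)\B=0$, and on a solution the action
reduces to $-\langle\B^{(1)},\partial_y\B^{(1)}\rangle/2g_5^2$ at $y=0$. Put
$x=Q\ell$ and $\tau=\tanh x$. The source $\A_\perp$ has a profile
proportional to $\sinh Q(\ell-y)$, and $\bar\phi(\A)$ has a profile
proportional to $\cosh Q(\ell-y)$. The source $\phi(\A)$ excites both
factors, $\B^{(1)}=h_1\phi(\A)$ and $\B^{(2)}=h_2\,r(\phi(\A))$, with
\begin{equation}
h_1(0)=1,\quad h_2'(0)=0,\quad h_1(\ell)=h_2(\ell),\quad
h_1'(\ell)+n\,h_2'(\ell)=0 .
\end{equation}
The solution is
\begin{equation}
h_1=\frac{\cosh Q(\ell-y)+n\tau\sinh Q(\ell-y)}{(1+n\tau^2)\cosh x},\qquad
h_2=\frac{\cosh Qy}{(1+n\tau^2)\cosh^2x}.
\end{equation}
The other components of $\B^{(2)}$ have no source. We obtain
\begin{equation}
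\Sigma=\frac{Q}{g_5^2}\,\frac{(n+1)\tau}{1+n\tau^2},\qquad
\bar\Sigma=\frac{Q\tau}{g_5^2},\qquad
\Sigma_\perp=\frac{Q}{g_5^2\,\tau}. \label{sig5}
\end{equation}
From now on we use this realization with the embedding II. Inserting
eqs.~(\ref{II}) and (\ref{sig5}) in eq.~(\ref{master}), and using
$(1-\tau^2)/\tau=2/\sinh2x$, we find
\begin{equation}
\Delta(Q^2)=\frac{d+2}{d\,g_*^2\ell^2}\;\frac{2x}{\sinh2x}
\left[\,d-\frac{1}{1+n\tau^2}\right]. \label{delta5}
\end{equation}
This function falls exponentially at large $Q$, which is the euclidean form
of the first, second and all higher Weinberg sum rules. It is also positive
for all $Q^2\ge0$, as Witten's inequality \cite{witten} demands of a
vector-like gauge theory. For $n\ge1$ the lightest resonances are at
$\tan^2M\ell=1/n$. They fill the adjoint of $SO(d+1)$, and so consist of
degenerate vector and axial-vector states.

\section{Implications for the electroweak sector}

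We now gauge $SU(2)_L\otimes U(1)_Y\subset SO(4)\subset G$, by setting
$\A=W^aT_L^a+YT_R^3$ and adding kinetic terms for $W^a$ and $Y$. The gauge
couplings are absorbed in the fields, and the generators are orthonormal in
the defining representation. Let $\xi$ be the squared length of the
projection of $\ev_0$ on the four-dimensional space where they act. For $d=3$
we have $\xi=1$, while for $d=4$ it is the squared sine of the Higgs vacuum
angle. Since $|\A_A|_0^2=2|\A\ev_0|^2$, eq.~(\ref{L2G}) reads
\begin{equation}
\Lag^{(2)}=\frac{\Pi}{2}\,(W^aW^a+Y^2)
+\frac{\xi\Delta}{4}\sum_a(W^a-\delta^{a3}Y)^2 . \label{ew}
\end{equation}
The three $W^a$ have equal self-energies, so the parameters $T$ and $U$
vanish. The Fermi scale is $v^2=2\xi\Delta(0)$, and
\begin{equation}
\hat S=-\frac{g^2\xi}{2}\,\Delta'(0)=-M_W^2\,\frac{\Delta'(0)}{\Delta(0)},
\label{S}
\end{equation}
where $g$ is the low-energy coupling and $M_W^2$ stands for $g^2v^2/4$.

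In the first realization with $\delta=0$, the function $\Delta=\bar\delta f^2$
is constant and $\Pi=\kappa_V\Sigma$. These are exactly the functions of
degenerate BESS, with $g''^2=2g_*^2/\kappa_V$. The tree amplitudes for four
light fermions therefore coincide with those of that model, at all momenta
and to all orders in $g/g_*$. In particular we can take over from
ref.~\cite{dbess} the leading deviations
\begin{equation}
\delta\epsilon_1=-\frac{c_\theta^4+s_\theta^4}{c_\theta^2}\,X,\qquad
\delta\epsilon_2=-c_\theta^2X,\qquad\delta\epsilon_3=-X, \label{eps}
\end{equation}
where $\theta$ is the Weinberg angle and
$X=-\frac12g^2M_Z^2\,\Pi''(0)=\kappa_V(g/g_*)^2M_Z^2/M^2$.

In the second realization, expanding eq.~(\ref{delta5}) to order $x^2$ gives
\begin{equation}
\hat S=M_W^2\ell^2\left(\frac23-\frac{n}{d-1}\right). \label{S5}
\end{equation}
The first term is the familiar result for a flat interval \cite{bpr}. The
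second comes from the negative weight $\delta$. For the minimal composite
Higgs, $d=4$, we have $N=14$ and $k=5$. The choice $n=2$ is allowed, since
$nk=10\le14$, and it gives
\begin{equation}
\frac{\Delta(Q^2)}{\Delta(0)}=\frac{2x}{\sinh2x}\;
\frac{3+8\tanh^2x}{3+6\tanh^2x}=1-\frac{86}{45}\,x^4+\cdots,
\qquad\hat S=0 . \label{main}
\end{equation}
This holds for all $g_5$, $\ell$ and $\xi$. The equality of the two gauge
couplings and the flatness of the interval are symmetry properties of the
bulk, and the boundary conditions are discrete data. In the same model
eqs.~(\ref{master}) and (\ref{sig5}) give
\begin{equation}
\Pi=\Sigma+6\bar\Sigma=\frac{9}{g_*^2}\left(Q^2-\ell^2Q^4+\cdots\right).
\label{pi5}
\end{equation}
For small $\xi$ the deviations are thus again those of eq.~(\ref{eps}), with
$X=9(g/g_*)^2M_Z^2\ell^2$. The $Q^4$ term of $\Delta$ changes them by a
relative amount of order $\xi$, and keeps the double suppression.

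A negative $S$ does not even require flatness. For a metric
$ds^2=e^{2\sigma(y)}dx^2-dy^2$, the quadratic action is the integral of
$(e^{2\sigma}|\partial_y\B|^2+Q^2|\B|^2)/2g_5^2$. Because it is stationary,
its term of order $Q^2$ can be evaluated on the profiles at $Q=0$. These are
equal to 1, except for the profile $\psi(y)$ of $\A_\perp$, which falls from
1 to 0. Therefore $g_5^2\Sigma'(0)=(n+1)\ell$, $g_5^2\bar\Sigma'(0)=\ell$ and
$g_5^2\Sigma_\perp'(0)=\int\psi^2dy$, and
\begin{equation}
\hat S=\frac{g^2\xi}{2g_5^2}\,\frac{d+2}{d}\int_0^\ell dy\,
\left[(d-1)(1-\psi^2)-n\right].
\end{equation}
For the chiral case $d=3$ we have $N=9$ and $k=4$, and $n=2$ is again
allowed. Then
\begin{equation}
\hat S=-\frac{5g^2}{3g_5^2}\int_0^\ell\psi^2\,dy<0 \label{neg}
\end{equation}
for every warp factor. This is a counterexample to the expectation of
ref.~\cite{acgr} that $S$ is positive in calculable extra-dimensional models,
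and in particular for any breaking by boundary conditions.

There is no conflict with the proofs in refs.~\cite{cdd,bpr,acgr}. In the
models considered there, an axial source induces at each site a field $z$
times as large as that induced by a vector source, with $|z|\le1$, and $S$ is
a positively weighted sum of the quantities $1-z^2$. In case II the
corresponding ratio for the second gauge factor is
$z^2=\kappa_A/\kappa_V=2(d+1)/d$. It exceeds one, and it is fixed by group
theory.

It remains to show that the resonances are coupled to the Goldstone bosons,
and hence, by the equivalence theorem \cite{equ}, to the longitudinal $W$ and
$Z$. In the first realization we switch off the sources and put
\begin{equation}
\Phi=e^{\pi}\hat\Phi\,e^{-\phi(\pi)},\qquad\pi=\pi^iA_i/F,\qquad
F^2=2(\delta+\bar\delta)f^2 ,
\end{equation}
where $\hat\Phi$ is the vacuum value. The first term of eq.~(\ref{L4}) is
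then the $G/H$ sigma model with decay constant $F$. In the second term,
expansion of the exponentials gives
\begin{equation}
\Phi^T\partial_\mu\Phi=\tfrac12\,\Omega(\pi,\partial_\mu\pi)+O(\pi^3),\qquad
\Omega(\A,\B)=[\phi(\A),\phi(\B)]-\phi([\A,\B]).
\end{equation}
Geometrically, $\Omega$ is the curvature of the connection induced on the
range of $P$ \cite{nr}. Thus decoupling requires $\phi$ to preserve
commutators, whereas $S=0$ only requires it to preserve norms up to a common
factor.

By $O(d)$ invariance the matrices $\Omega(A_i,A_j)$ with $i<j$ are orthogonal
and have a common squared norm $\omega$. Let
$J^{ij}_\mu=\pi^i\partial_\mu\pi^j-\pi^j\partial_\mu\pi^i$, which is
conserved on shell. Eliminating $\rho_\mu$ replaces $af^2$ by $\Sigma$, and
the quartic terms become
\begin{equation}
\Lag^{(4)}=-\frac{1}{6F^2}\sum_{i<j}J^{ij}_\mu
\left[1-\eta\,\frac{Q^2}{Q^2+M^2}\right]J^{ij\,\mu},\qquad
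\eta=\frac{3a\,\omega}{8(\delta+\bar\delta)} .
\end{equation}
The amplitude for $\pi^1\pi^1\to\pi^2\pi^2$ is therefore
\begin{equation}
{\cal M}=\frac{s}{F^2}-\frac{\eta}{3F^2}
\left[\frac{t\,(s-u)}{t-M^2}+\frac{u\,(s-t)}{u-M^2}\right], \label{amp}
\end{equation}
apart from the exchange of the massive scalars, which does not depend on $a$
or $g_*$. The resonances have $g_{\rho\pi\pi}^2=\eta M^2/3F^2$, of order
$g_*^2$, and cancel a fraction $\eta$ of the term $s/F^2$.

In cases I and II, $\phi(A_i)$ is $\sqrt{\kappa_A}$ times the generator of
the defining representation, so that $\omega=2(\kappa_A-1)^2$. For the model
(\ref{sum}) we get
\begin{equation}
\omega=3\cdot2+2\cdot\tfrac92=15,\qquad\eta=\frac{15}{32}\,a .
\end{equation}
Thus $\eta$ takes any positive value as $a$ varies, while $S$ stays zero. In
the Pell family, $\omega=0$ would make $\phi$ an irreducible representation
of $so(4)$. Its Casimir operator would then be the same on the two levels:
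\begin{equation}
l(l+1)+\frac{b_l}{2l+1}=l(l-1)+\frac{b_l}{2l-1},
\end{equation}
that is $b_l=l(4l^2-1)$. But $\delta=0$ means $b_l=l(2l^2+1)$, and the two
agree only for $l=1$. Degenerate BESS is the only member of the family in
which the resonances decouple.

To see why these couplings leave no trace in the self-energies, we use
$[\phi(V),\phi(A_i)]=\phi([V,A_i])$, valid for any vector generator $V$, and
the cyclicity of the trace. They give
\begin{equation}
\langle\phi(V),\Omega(A_i,A_j)\rangle=-\delta\,\langle V,[A_i,A_j]\rangle_0 .
\end{equation}
Moreover $\Omega(A_i,A_j)$ is orthogonal to every $\phi(A_m)$, because it
preserves the parity of $l$. For $\delta=0$ the states which decay into
Goldstone pairs are therefore orthogonal to those which mix with $W^a$ and
$Y$.

In the second realization we can choose the gauge $\B_y^{(2)}=0$,
$\B_y^{(1)}=g_*\varphi$, where $\varphi$ is off-diagonal, independent of $y$
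and canonically normalized. The mixing of $\varphi$ with $\B_\mu$ is a total
derivative in $y$, and vanishes by the boundary conditions.
Eq.~(\ref{L5}) contains no vertex with four scalars. The scalar amplitudes
come only from the cubic vertex, which up to a sign is
$\ell^{-1}\!\int dy\,\langle\B^{(1)}_\mu,[\varphi,\partial^\mu\varphi]\rangle$.
Summing over the vector modes, of masses $M_j$, we have
\begin{equation}
{\cal M}=\sum_jg_j^2\left[\frac{s-u}{M_j^2-t}+\frac{s-t}{M_j^2-u}\right],
\qquad\sum_jg_j^2=g_*^2\,\big|[\varphi_1,\varphi_2]\big|^2 .
\end{equation}
Here $\varphi_1,\varphi_2$ are the unit-norm matrices of the two Goldstone
bosons, and the second relation is Parseval's identity for a constant
function of $y$. At fixed angle each bracket is bounded uniformly in $s$ and
$j$. The amplitude thus stays of order $g_*^2$ at high energy, as in other
five-dimensional theories \cite{unit}. The potential only adds vertices
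without derivatives, which do not alter this conclusion.

We end this section with the limits of these results. First, the symmetries
allow terms of higher order which contribute to $S$. In four dimensions there
is a contact term with two external field strengths, whose analogue is also
allowed in degenerate BESS. In five dimensions there are boundary kinetic
terms, besides those of $W^a$ and $Y$, which do not enter $\Delta$. Their
natural size is that of a loop \cite{bpr}, and we have omitted them.

Second, we have not computed loops. The condition $\delta=0$ removes $\Sigma$
from $\Delta$ whatever its form, but loops also correct $\bar\Sigma$ and
$\Sigma_\perp$. These corrections lack the factor $1/g_*^2$ of the tree term,
but they grow with the number of fields. In this respect the protection is
weaker than in degenerate BESS.

Third, in five dimensions $\U$ is a function of the Wilson line. It can be
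generated locally by a massive bulk scalar in the fourth tensor power of
${\mathbb R}^N$, with two linear sources: $\hat P\otimes\hat P$ at $y=\ell$,
and the $G$-invariant tensor defining eq.~(\ref{pot}) at $y=0$. The
background of this field gives the vectors mass terms of second order in the
sources, like $\U$ itself. The bracket in eq.~(\ref{S5}) is then shifted by
terms of order $m^2\ell^2$, where $m$ is a pseudo-Goldstone mass. They vanish
in the symmetry limit, and for small $m\ell$ they do not change the sign in
eq.~(\ref{neg}).

Finally, large representations narrow the perturbative range. For instance,
eq.~(\ref{pi5}) requires $g_*>3g$ if the boundary kinetic term of $W^a$ is to
be positive. We have not constructed a fermion sector, as was done for the
usual flat models in ref.~\cite{pss}, and we make no claim about a fit to the
data.

\section{Conclusions}

We have shown that a symmetry can remove the tree-level $S$ parameter without
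disconnecting the spin-one resonances from the Goldstone bosons. When the
chiral group is embedded in a larger orthogonal symmetry, the first property
is a condition on the norms of the projected generators and the second is a
condition on their commutators. The two are equivalent in linear mooses, but
not for higher representations.

With one multiplet of resonances we have found infinitely many solutions for
the chiral breaking pattern, and solutions for every $SO(d+1)/SO(d)$. They
have exactly the electroweak self-energies of degenerate BESS, together with
a free coupling to longitudinal gauge bosons.

With a tower of resonances we have found a composite Higgs model in which $S$
vanishes for all values of the gauge coupling, the compactification length
and the vacuum angle. It retains the Weinberg sum rules and the unitarization
of the Goldstone amplitudes, both of which are lost in degenerate BESS. The
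same construction shows that five-dimensional locality and the absence of
ghosts do not imply $S>0$. The loop corrections in these models, and the
existence of a four-dimensional confining theory with the same symmetry
pattern, remain open questions.

\end{document}
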